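\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newtheorem{example}[theorem]{Example}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
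\DeclareMathOperator{\End}{End}

\title{A description of the categorical depth-$r$ Bernstein center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya and Chen identified the depth-$r$ Bernstein center of a split $p$-adic group with a limit of parahoric Hecke algebras. We lift their bijection to an equivalence between categories of $\ell$-adic sheaves on the loop group. The equivalence holds for every connected reductive group, over a local field of either characteristic, and for every rational $r\ge0$. It also holds with conjugation twisted by Frobenius. In that form it describes the depth $\le r$ part of the local Langlands category, and its center, as limits over parahoric subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ with residue field $\Fq$, and let $r\in\mathbb Q_{\ge0}$. The Bernstein center $\ZZ(G)$ consists of the essentially compact invariant distributions on $G(F)$. Write $\ZZ^r(G)$ for its factor of depth $\le r$. For $G$ split and simply connected and $r$ an integer, Bhattacharya and Chen \cite[Theorem 1.1]{BC1} constructed an isomorphism
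\begin{equation}\label{BC}
[A^r]:\ \lim_P\mathcal M^r_P\ \xrightarrow{\ \sim\ }\ \ZZ^r(G).
\end{equation}
Here $P$ runs over the standard parahorics, and $\mathcal M^r_P$ is the algebra of compactly supported functions on $P_r^+\bs G(F)/P_r^+$ fixed by $P$-conjugation. In \cite{BC2} they extended \eqref{BC} to split reductive groups and rational $r$. We replace both sides of \eqref{BC} by categories, with no hypothesis on $G$ or $F$.

Let $k=\overline{\mathbb F}_q$, let $\breve F$ be the completed maximal unramified extension of $F$, and let $LG$ be the perfect loop group over $k$, so that $LG(k)=G(\breve F)$. A point $x$ of the reduced building $\X$ of $G(\breve F)$ determines a parahoric subgroup $P_x$ and a Moy--Prasad subgroup $K_x=G_{x,r+}$ of $LG$. We write $D(-)$ for the category of $\ell$-adic sheaves, and $e_J$ for averaging over left translations by a Moy--Prasad group $J$. The counterpart of the space of invariant distributions is
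\[
\sZ=D(LG/_{\mathrm{Ad}}\,LG).
\]
Let $\sZ^{>r}$ consist of the objects killed by every $e_{K_x}$. The \emph{categorical depth-$r$ center} $\sZ^r$ is the left orthogonal of $\sZ^{>r}$.

Subdivide a closed alcove into cells $\sigma$ on which $P_x$ and $K_x$ are constant. The cells form a category $\cP$, defined in Section \ref{hecke}. In the setting of \cite{BC1} it is the poset of standard parahorics. Put
\[
\sM^r_\sigma=D\Bigl(\frac{K_\sigma\bs LG/K_\sigma}{P_\sigma/K_\sigma}\Bigr),
\qquad \sA^r=\lim_{\sigma}\sM^r_\sigma ,
\]
where the transition functors are given by averaging. Let $\Ind_\sigma:\sM^r_\sigma\to\sZ$ be direct image along the affine flag variety $LG/P_\sigma$.

\begin{theorem}\label{main1}
The evaluation functor $\Psi^r:\cF\mapsto(e_{K_\sigma}\cF)_\sigma$ is an equivalence $\sZ^r\simeq\sA^r$. Its inverse is
$[\sA^r](h)=\colim_{\sigma\in\cP}\Ind_\sigma(h_\sigma)$.
\end{theorem}

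This is a case of Theorem \ref{limit}, in which $LG$ is replaced by any stack with an action of $LG\times LG$. The main step is a stabilization theorem for the colimit, Theorem \ref{stab}.

The second result relates Theorem \ref{main1} to \eqref{BC}. Call $h\in\sA^r$ \emph{constructible} if every $h_\sigma$ is constructible with bounded support. Call $\cF\in\sZ$ \emph{essentially constructible} if this holds for $e_J\cF$ for Moy--Prasad groups $J$ of all levels.

\begin{theorem}\label{main2}
The equivalence $[\sA^r]$ matches constructible objects with essentially constructible ones. For split $G$, the trace of Frobenius carries $[\sA^r]$ to $[A^r]$.
\end{theorem}

The precise statements are Theorems \ref{constr} and \ref{trace}.

For the third result, twist conjugation by Frobenius. The two quotients above become the stack $\Isoc$ of $G$-isocrystals and a stack $\Sht^r_\sigma$ of truncated local shtukas. The category $D(\Isoc)$ is the local Langlands category of \cite{Zh2}. The stalk of an object at $b\in G(\breve F)$ is a complex of smooth representations of the twisted centralizer $G_b(F)$. The closed stratum $b=1$ gives the representations of $G(F)$. Let $D(\Isoc)_{\le r}$ consist of the objects all of whose stalks have Moy--Prasad depth $\le r$.

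\begin{theorem}\label{main3}
There is an equivalence $D(\Isoc)_{\le r}\simeq\lim_\sigma D(\Sht^r_\sigma)$. It induces an isomorphism of derived endomorphism algebras
\[
\End\bigl(\mathrm{Id}_{D(\Isoc)_{\le r}}\bigr)\ \simeq\ \lim_\sigma\ \End\bigl(\Ind_\sigma:D(\Sht^r_\sigma)\to D(\Isoc)\bigr).
\]
\end{theorem}

Up to passing to the opposite algebra, $\mathcal M^r_P$ is the endomorphism algebra of the functor of compact induction from $P/P_r^+$ to $G(F)$. So the last formula is \eqref{BC} with the single group $G(F)$ replaced by all the groups $G_b(F)$ glued together. The extra input is Theorem \ref{depth}, which compares our geometric notion of depth with that of Moy and Prasad.

\subsection{Earlier work}
The plan of lifting the Bernstein center to sheaves on $LG$ is due to Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV1}, who work in depth zero. The idea of building central objects as homotopy colimits over parahorics is also theirs. The pairing of cells in Lemma \ref{match} comes from \cite{BKV1,BKV2} and is the one used in \cite{BC1,BC2}.

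For the affine Hecke category, which is a depth-zero object, Tao and Travkin \cite{TT} proved a presentation as a monoidal colimit. Li, Nadler and Yun \cite{LNY} obtained from such a presentation a parahoric colimit formula for the cocenter in the Betti setting. Yang \cite{Ya} introduced a depth filtration for categorical representations in the $D$-module setting. We also recall an announcement by Dhillon, Varshavsky and Yang of categorical depth projectors in that setting. We have not seen a written account, and it may overlap with Section \ref{center}.

Zhu \cite{Zh2} describes the depth-zero part of $D(\Isoc)$ as a categorical trace. Our induction on displacement in Section \ref{isoc} adapts an idea of Barbasch and Moy \cite{BM}; see also \cite{He}. Lemma \ref{lang} is a version for Moy--Prasad groups of results in \cite{CN,GHKR}.

\subsection{Open questions}
We leave three things open. First, we do not construct convolution products, so Theorem \ref{main1} is an equivalence of categories without monoidal structure. Second, we do not know whether trace functions span $\ZZ^r(G)$. Thus Theorem \ref{main2} lifts \eqref{BC} but does not reprove it. Third, we prove only that $\sZ^r$ and $\sZ^{>r}$ form a semiorthogonal decomposition. We do not know whether it is orthogonal in the Frobenius-twisted case.

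\subsection{Organization}
Section \ref{center} proves the stabilization theorem and the limit description. Section \ref{functions} treats constructibility and traces. Section \ref{isoc} treats isocrystals.

\section{A description of the categorical center}\label{center}

All schemes are perfect. The terms ``finite type'', ``finitely presented'', ``proper'' and ``$\A^n$'' refer to perfections. Stacks and quotients are taken for the \'etale topology. Categories, limits and colimits are meant in the $\infty$-categorical sense.

\subsection{Sheaves and averaging}
Fix a prime $\ell\nmid q$. For $S$ affine of finite type over $k$, let $D(S)$ be the ind-completion of $D^b_c(S,\Ql)$. For a cofiltered limit $S=\lim S_i$ of such schemes, put $D(S)=\colim D(S_i)$. For a stack $Y$, put $D(Y)=\lim_{S\to Y}D(S)$. All transition functors are $!$-pullbacks, and ``restriction'' and ``stalk'' always mean $!$-pullback. We use the following facts from \cite[\S5]{BoKV} and \cite[\S10]{Zh2}.
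\begin{itemize}
\item[(D1)] $D$ satisfies \'etale descent. In particular $f^!$ is conservative if $f$ has sections \'etale locally.
\item[(D2)] Suppose that $f$ is proper and finitely presented, or is \'etale locally an increasing union of such maps along finitely presented closed embeddings. Then $f^!$ has a left adjoint $f_!$, which commutes with every base change.
\item[(D3)] A finitely presented locally closed embedding $j$ has a direct image $j_*$, which commutes with colimits and base change. It equals $j_!$ if $j$ is closed and is right adjoint to $j^!$ if $j$ is open. For complementary closed and open embeddings $i,j$ there is a triangle $i_!i^!\to\mathrm{Id}\to j_*j^!$.
\end{itemize}

Call $f$ an \emph{affine bundle} if, \'etale locally on the target, it is a projection $S\times\A^n\to S$ with $n\le\infty$.

\begin{lemma}\label{bundle}
If $f$ is an affine bundle, then $f^!$ is fully faithful. Its right adjoint $f_\flat$ commutes with colimits, with every base change, and with direct image along finitely presented proper maps.
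\end{lemma}

\begin{proof}
For $S$ of finite type and $n<\infty$ we have $f^!=f^*[2n](n)$ and $f_\flat=f_*[-2n](-n)$, and the assertions are standard. For general affine $S$ we have $D(S\times\A^\infty)=\colim_{i,n}D(S_i\times\A^n)$. The functors $f_\flat$ commute with the transitions in $i$ by base change, and with those in $n$ by full faithfulness. So the adjunction passes to the colimit, and the assertions can be checked on compact objects, which come from a finite stage. Since $f_\flat$ commutes with base change, it glues over any stack by (D1), and the assertions are local.
\end{proof}

We use the Moy--Prasad groups $G_{x,s+}$, $s\ge0$, of \cite{Yu,KP}. These are defined using the minimal congruent filtration on tori, and they are connected. As a scheme, such a group is the product of its intersections with the torus and the root groups of any apartment containing $x$. The root part is generated by the affine root groups $U_\psi$ with $\psi(x)>s$. These groups, their factors and their pairwise intersections are affine spaces. The quotient of one such intersection by a smaller one is a finite-dimensional affine space.

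If such a group $J$ acts on a stack $Y$, then $u:Y\to J\bs Y$ is an affine bundle. We regard $D(J\bs Y)$ as the full subcategory of \emph{$J$-equivariant} objects of $D(Y)$. The right adjoint of the inclusion is $e_J=u^!u_\flat$, and $e_Je_{J'}=e_J$ for $J'\subset J$. If $J\rtimes P$ acts on $Y$, we define $e_J$ on $D(P\bs Y)$ in the same way, using $P\bs Y\to(J\rtimes P)\bs Y$. By Lemma \ref{bundle}, $e_J$ commutes with colimits, with forgetting $P$-equivariance, and with pullback and proper direct image along equivariant maps.

\begin{lemma}\label{absorb}
Let $K'\subset K$ and $J$ be Moy--Prasad groups with $K=(J\cap K)K'$, and let $LG$ act on $Y$. If $c\in D(Y)$ is $K'$-equivariant, then $e_Je_Kc\to e_Jc$ is an isomorphism.
\end{lemma}

\begin{proof}
Replacing $c$ by $\cone(e_Kc\to c)$, we may assume $e_Kc=0$. Put $N=J\cap K$ and $N'=J\cap K'$. Since $N'\bs N=K'\bs K$, the affine bundle $N'\bs Y\to N\bs Y$ is a base change of $K'\bs Y\to K\bs Y$. Lemma \ref{bundle} gives $e_Nc=0$. Hence $e_Jc=e_Je_Nc=0$.
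\end{proof}

\subsection{Parahoric Hecke categories}\label{hecke}
Fix an apartment of $\X$ and an alcove $C$ in it, both stable under Frobenius. Let $I$ be the Iwahori subgroup of $C$, and let $W_a\rtimes\Omega$ be the Iwahori--Weyl group.

Fix an affine Coxeter arrangement in the apartment which is stable under $W_a\rtimes\Omega$ and contains the hyperplanes $\psi=0$ and $\psi=r$ for all affine roots $\psi$. For example, take a vertex $x_0$, a sufficiently divisible $m$, and the hyperplanes $a(x-x_0)\in\frac1m\mathbb Z$ for the non-divisible roots $a$. For split $G$ and integral $r$, the original arrangement will do. We call its facets \emph{cells} and its open cells \emph{chambers}, and we write $\sigma\le\tau$ if $\sigma\subset\bar\tau$. The groups $P_x$ and $K_x$ depend only on the cell of $x$. If $\sigma\le\tau$, then
\[
K_\sigma\subset K_\tau\subset P_\tau\subset P_\sigma .
\]

Let $\Sigma$ be the set of cells in $\bar C$, with an arrow from each cell to each of its faces. Every cell $\rho$ is $W_a$-conjugate to a unique $\sigma\in\Sigma$, its \emph{type}. The flag variety $\Fl_\sigma=LG/P_\sigma$ is ind-proper, and its connected components are indexed by $\Omega$. The neutral component is the union of the $I$-orbits $O_\rho=I/(I\cap P_\rho)$ for $\rho$ of type $\sigma$, and their closures are given by the Bruhat order \cite{PR,Ri,Zh1,BS}.

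The category $\cP$ has the same objects as $\Sigma$. An arrow $\tau\to\sigma$ is an element $\omega\in\Omega$ with $\omega\sigma\le\tau$. It gives the map $\Fl_\tau\to\Fl_\sigma$, $gP_\tau\mapsto g\dot\omega P_\sigma$.

For the rest of this section, $Y$ is any stack with an action of $LG\times LG$. We let $LG$ and its parahorics act diagonally, and we average over Moy--Prasad groups acting through the first factor. Put
\[
\sZ=D(LG\bs Y),\qquad
\sM^r_\sigma=D\bigl((K_\sigma\rtimes P_\sigma)\bs Y\bigr)\subset D(P_\sigma\bs Y).
\]
Define $\sZ^{>r}$ and $\sZ^r$ as in the introduction. The group $K_\sigma\rtimes P_\sigma$ is the preimage in $P_\sigma\times P_\sigma$ of the diagonal of $(P_\sigma/K_\sigma)^2$. So $Y=LG$, with $(a,c)y=ayc^{-1}$, gives the categories of Theorem \ref{main1}.

Since $P_\sigma\bs Y=LG\bs(\Fl_\sigma\times Y)$, an arrow $\tau\to\sigma$ gives a proper map $f:P_\tau\bs Y\to P_\sigma\bs Y$. The functor $f_!$ sends $\sM^r_\tau$ into $\sM^r_\sigma$. Indeed, we may assume $\omega=1$, and then $K_\sigma\subset K_\tau$ and $f_!$ commutes with $e_{K_\sigma}$. The right adjoint of $f_!:\sM^r_\tau\to\sM^r_\sigma$ is $e_{K_\tau}f^!$. We define $\sA^r$ as the limit along these right adjoints. An object $h$ is thus a coherent family of objects $h_\sigma$ and maps $f_!h_\tau\to h_\sigma$ whose adjoints $h_\tau\to e_{K_\tau}f^!h_\sigma$ are isomorphisms.

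By \cite[Chapter 1, \S2.5]{GR}, $\sA^r$ is also the colimit of the presentable categories $\sM^r_\sigma$ along the $f_!$. Let $p_\sigma:P_\sigma\bs Y\to LG\bs Y$ be the projection, and let $\Ind_\sigma$ be the restriction of $p_{\sigma!}$ to $\sM^r_\sigma$. We obtain a functor $[\sA^r]:\sA^r\to\sZ$ with right adjoint $\Psi^r$, where
\[
[\sA^r](h)=\colim_{\sigma\in\cP}\Ind_\sigma(h_\sigma),\qquad
\Psi^r(\cF)=(e_{K_\sigma}p_\sigma^!\cF)_\sigma .
\]
Both commute with colimits. Every point of $\X$ is conjugate into $\bar C$, so $\ker\Psi^r=\sZ^{>r}$.

\subsection{Stabilization}
Fix $\sigma_0\in\Sigma$, a point $x\in\sigma_0$, and a chamber $\tau_0\in\Sigma$ with $\sigma_0\le\tau_0$. The \emph{length} of a chamber is the number of hyperplanes separating it from $\tau_0$. List the chambers as $\tau_0,\tau_1,\dots$ by weakly increasing length.

A chamber $\tau$ is a product of simplices. Let $\Delta_\tau$ be the set of affine functions with unit gradient which are positive on $\tau$ and define its walls. It has one \emph{component} for each simplex. The faces $\rho_E$ of $\tau$ correspond to the subsets $E\subset\Delta_\tau$ containing no whole component, $E$ being the set of functions that vanish on $\rho_E$. Put
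\[
\Delta_\tau^+=\{\beta\in\Delta_\tau:\beta>0\text{ on }\tau_0\},\qquad
N_\tau=\{\rho_E:E\subset\Delta^+_\tau\}.
\]
By the theory of minimal coset representatives, each cell $\rho$ lies in exactly one $N_\tau$, namely for the shortest chamber $\tau\ge\rho$. No hyperplane through $\rho$ separates this $\tau$ from $\tau_0$. Therefore
\begin{equation}\label{orbits}
I\cap P_\rho=I\cap P_\tau\qquad(\rho\in N_\tau).
\end{equation}

Let $S_{n,\sigma}\subset\Fl_\sigma$ be the union of the $O_\rho$ for the cells $\rho$ of type $\sigma$ in $N_{\tau_0}\cup\dots\cup N_{\tau_n}$. This set of cells is closed under taking faces, so $\sigma\mapsto S_{n,\sigma}$ is a functor on $\Sigma$. Each $S_{n,\sigma}$ is closed, hence proper. Indeed, the orbits in $\overline{O_\rho}$ are reached by successive reflections in walls $\psi=0$ which strictly separate the current cell from $C$. Each such reflection lowers the length of the shortest adjacent chamber.

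Let $h\in\sA^r$. For a closed $I$-stable subscheme $S\subset\Fl_\sigma$ of finite type, pull $h_\sigma$ back to $I\bs(S\times Y)$ and take its direct image under the projection $\pi$ to $I\bs Y$. Call the result $H(S,h_\sigma)$, and put
\[
\sA_n(h)=\colim_{\sigma\in\Sigma}H(S_{n,\sigma},h_\sigma)\in D(I\bs Y).
\]
Then
\begin{equation}\label{exhaust}
[\sA^r](h)|_{I\bs Y}=\colim_n\sA_n(h).
\end{equation}
To see this, apply (D2) and decompose each $\Fl_\sigma$ into its components. The left side becomes a colimit over the category of pairs $(\sigma,\text{component of }\Fl_\sigma)$. This category is equivalent to its full subcategory of neutral components, which is $\Sigma$. The $S_{n,\sigma}$ exhaust the neutral components.

\begin{theorem}\label{stab}
Let $s\ge r$ and $J=G_{x,s+}$. The map $e_J\sA_{n-1}(h)\to e_J\sA_n(h)$ is an isomorphism for all $n$ beyond a bound independent of $Y$ and $h$. If $s=r$, it is an isomorphism for all $n\ge1$.
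\end{theorem}

The statement makes sense because $I$ normalizes $J$. The proof uses two lemmas.

\begin{lemma}\label{match}
For all but finitely many chambers $\tau$, and for all $\tau\ne\tau_0$ if $s=r$, there is $\alpha\in\Delta_\tau^+$ with the following properties.
\begin{itemize}
\item[(a)] $N_\tau$ is the disjoint union of pairs $\{\rho_E,\rho_{E\cup\{\alpha\}}\}$ with $\alpha\notin E$.
\item[(b)] For each such pair $\rho>\rho'$ we have $K_\rho=(J\cap K_\rho)K_{\rho'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau\neq\tau_0$, and choose a component of $\Delta_\tau$ whose simplex differs from that of $\tau_0$. This component is not contained in $\Delta_\tau^+$. A positive combination of its members is a positive constant, so it contains some $\alpha$ with $\alpha(x)>0$. Any such $\alpha$ lies in $\Delta_\tau^+$ and satisfies (a).

The group $K_\rho/K_{\rho'}$ is generated by the $U_\psi$ with $\psi=r$ on $\rho'$ and $\psi>r$ on $\rho$. For such a $\psi$, the function $\psi-r$ is positive on $\tau$. Hence
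\[
\psi-r=\sum_{\beta\in E\cup\{\alpha\}}c_\beta\beta,\qquad c_\beta\ge0,\quad c_\alpha>0 .
\]
Only finitely many gradients occur, so $c_\alpha\ge c$ for some $c>0$ independent of $\tau$, $E$ and $\psi$. Since $\beta(x)\ge0$ for $\beta\in\Delta_\tau^+$, we get $\psi(x)\ge r+c\,\alpha(x)$. So (b) holds once $\alpha(x)>(s-r)/c$.

For $s=r$ this is already true. In general, a simplex all of whose wall functions are at most $(s-r)/c$ at $x$ lies within a bounded distance of the projection of $x$. So a suitable component and a suitable $\alpha$ exist for all but finitely many $\tau$.
\end{proof}

\begin{lemma}\label{collapse}
Let $\Phi$ be a functor from $\Sigma$ to $D(I\bs Y)$. Let $L\subset L'$ be subcomplexes of $\Sigma$, and let $Q$ be the cone of $\colim_L\Phi\to\colim_{L'}\Phi$.
\begin{itemize}
\item[(a)] If $L'\setminus L=\{\sigma\}$, then $Q=\Phi(\sigma)[\dim\sigma]$.
\item[(b)] If $L'\setminus L=\{\sigma,\sigma'\}$, where $\sigma'$ is a face of $\sigma$ of codimension one and $\Phi(\sigma)\to\Phi(\sigma')$ is an isomorphism, then $Q=0$.
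\end{itemize}
\end{lemma}

\begin{proof}
In (a), the nerve of $L'$ is obtained from that of $L$ by attaching a cone over $\partial\sigma$ with initial vertex $\sigma$. So $\colim_{L'}\Phi$ is the pushout of $\colim_L\Phi\leftarrow\Phi(\sigma)\otimes C_*(\partial\sigma)\to\Phi(\sigma)$.

In (b), let $\Phi'$ be constant with value $\Phi(\sigma)$ on the cells of $\bar\sigma$, and zero elsewhere. The natural map $\Phi'\to\Phi$ is an isomorphism on $L'\setminus L$, so by (a) we may replace $\Phi$ by $\Phi'$. Then $Q=\Phi(\sigma)\otimes C_*(\bar\sigma,\partial\sigma\setminus\sigma')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Suppose that $\tau=\tau_n$ satisfies Lemma \ref{match}, and choose $w\in W_a$ with $\tau\subset wC$. We must show that $\colim_\Sigma\Phi=0$, where
\[
\Phi(\sigma)=e_J\cone\bigl(H(S_{n-1,\sigma},h_\sigma)\to H(S_{n,\sigma},h_\sigma)\bigr).
\]
This functor vanishes outside $w^{-1}N_\tau$.

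\begin{claim}
If $\rho=w\sigma$ and $\rho'=w\sigma'$ form a pair in Lemma \ref{match}, then $\Phi(\sigma)\to\Phi(\sigma')$ is an isomorphism.
\end{claim}

The proper map $f:S_{n,\sigma}\to S_{n,\sigma'}$ sends $S_{n-1,\sigma}$ into $S_{n-1,\sigma'}$. By \eqref{orbits}, it sends the open complement $O_\rho$ isomorphically onto the open complement $O_{\rho'}$. Let $i$ and $j$ be the embeddings into $I\bs(S_{n,\sigma'}\times Y)$ given by $S_{n-1,\sigma'}$ and $O_{\rho'}$. On this stack put $c=\cone(f_!h_\sigma\to h_{\sigma'})$. Proper base change and Lemma \ref{bundle} give
\[
\cone\bigl(\Phi(\sigma)\to\Phi(\sigma')\bigr)=\pi_!\cone(i_!i^!e_Jc\to e_Jc)=\pi_!j_*\,e_Jj^!c .
\]
So it suffices to show $e_Jj^!c=0$. Since $O_{\rho'}$ is a single $I$-orbit, by (D1) we may check this on the fiber $\{\dot w\}\times Y$. There $h_{\sigma'}$ restricts to a $K_{\rho'}$-equivariant object $c'$. Because $h\in\sA^r$, the object $c$ restricts to $\cone(e_{K_\rho}c'\to c')$. This is killed by $e_J$, by Lemma \ref{match}(b) and Lemma \ref{absorb}. The claim follows.

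Now build $\Sigma$ in three stages. Start with the faces of $w^{-1}\tau$ outside $w^{-1}N_\tau$. Next add the pairs, in order of increasing dimension. Finally add the remaining cells, in order of increasing dimension. Each step produces a subcomplex, and by Lemma \ref{collapse} the colimit stays zero.
\end{proof}

\subsection{A limit description of the categorical center}

\begin{proposition}\label{eval}
For every $h\in\sA^r$, the unit $h\to\Psi^r[\sA^r](h)$ is an isomorphism.
\end{proposition}

\begin{proof}
It suffices to check the component at an arbitrary $\sigma_0$, after restriction to $I\bs Y$. Put $J=K_{\sigma_0}$. Under \eqref{exhaust}, this component is induced by the inclusion of the base point in $\Fl_{\sigma_0}$. It therefore factors as
\[
h_{\sigma_0}\longrightarrow e_J\sA_0(h)\longrightarrow\colim_n e_J\sA_n(h).
\]
The second arrow is an isomorphism by Theorem \ref{stab}.

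The scheme $S_{0,\sigma}$ is a point if $\sigma\le\tau_0$ and is empty otherwise. So $e_J\sA_0(h)$ is the colimit of $\Phi(\sigma)=e_Jh_\sigma$ over the cells $\sigma\le\tau_0$. Let $v(\sigma)$ be the smallest face of $\tau_0$ which is $\ge\sigma$ and $\ge\sigma_0$. An affine function which is nonnegative on $\tau_0$ vanishes on $v(\sigma)$ exactly when it vanishes on $\sigma$ and $\sigma_0$. Hence $K_{v(\sigma)}=JK_\sigma$, and Lemma \ref{absorb} shows that $\Phi\circ v\to\Phi$ is an isomorphism.

The functor $v$ maps to the poset $\{\rho:\sigma_0\le\rho\le\tau_0\}$, in which $\sigma_0$ is terminal. It is cofinal, because $\{\sigma:v(\sigma)\le\rho\}=\{\sigma:\sigma\le\rho\}$ is contractible for each such $\rho$. Therefore $h_{\sigma_0}=\Phi(\sigma_0)\to\colim\Phi$ is an isomorphism.
\end{proof}

\begin{theorem}\label{limit}
For every $Y$, the functors $[\sA^r]$ and $\Psi^r$ are inverse equivalences between $\sA^r$ and $\sZ^r$. The functor $E_r=[\sA^r]\Psi^r$ commutes with colimits, and the cone of $E_r\cF\to\cF$ lies in $\sZ^{>r}$ for every $\cF\in\sZ$.
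\end{theorem}

\begin{proof}
By Proposition \ref{eval}, $[\sA^r]$ is fully faithful and $\Psi^r$ kills the cone of the counit. By adjunction, $[\sA^r]$ takes values in the left orthogonal $\sZ^r$ of $\ker\Psi^r$. If $\cF\in\sZ^r$, the cone of the counit lies in $\sZ^r\cap\sZ^{>r}=0$.
\end{proof}

\begin{corollary}
The functors $\Psi^r$ induce an equivalence $\sZ\simeq\lim_{r\in\mathbb Z_{\ge0}}\sA^r$, with transition functors $E_r$.
\end{corollary}

\begin{proof}
The subcategories $\sZ^r$ increase with $r$. Since $E_r$ commutes with colimits, $(\cF_r)\mapsto\colim\cF_r$ is a fully faithful left adjoint. It remains to see that $\bigcap_r\sZ^{>r}=0$. Put $J_s=G_{x,s+}$. Locally over $J_0\bs Y$ we have $Y=S\times J_0$, and $D(S\times J_0)=\colim_sD(S\times J_s\bs J_0)$. Hence $\colim_se_{J_s}=\mathrm{Id}$.
\end{proof}

\section{From sheaves to Bernstein centers}\label{functions}

In this section $Y=LG$, with $(a,c)y=ayc^{-1}$. For a Moy--Prasad group $J$, the quotient $J\bs LG$ is an ind-scheme of ind-finite type. An object on it is \emph{constructible} if it is the direct image of a bounded constructible complex on a closed subscheme of finite type. For $J'\subset J$, both pullback and averaging along $J'\bs LG\to J\bs LG$ preserve this property.

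\subsection{Constructibility}

\begin{theorem}\label{constr}
An object $h\in\sA^r$ is constructible if and only if $[\sA^r](h)$ is essentially constructible.
\end{theorem}

\begin{proof}
The ``if'' part follows from Proposition \ref{eval}. Conversely, let $h$ be constructible. It suffices to consider $J=G_{x,s+}$ with $s$ large. By Theorem \ref{stab}, $e_J[\sA^r](h)$ is a finite colimit of objects $e_JH(S,h_\sigma)$ with $S=S_{n,\sigma}$.

Since $S$ is a finite union of $I$-orbits, some $J'=G_{x,s'+}\subset J$ satisfies $g^{-1}J'g\subset K_\sigma$ for all $gP_\sigma\in S$. So the pullback of $h_\sigma$ to $S\times LG$ descends to $S\times J'\bs LG$. \'Etale locally on $S$, choose a lift $g:S\to LG$. The descended object is then the pullback of $h_\sigma$ along
\[
S\times J'\bs LG\to K_\sigma\bs LG,\qquad(t,y)\mapsto g(t)^{-1}y\,g(t).
\]
This map is of finite type, so the object is constructible. Direct image along $S$ and averaging from $J'$ to $J$ preserve constructibility.
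\end{proof}

\subsection{The trace of Frobenius}
Assume that $G$ is split, with the apartment of a split torus. Then Frobenius acts trivially on $\cP$, and our functors commute with it. Fix an isomorphism $\Ql\cong\mathbb C$ and a Haar measure. For a Moy--Prasad group $J$ defined over $\Fq$, let $\delta_J$ be the idempotent of the Hecke algebra attached to $J(\Fq)$.

A \emph{Weil structure} on an object is an isomorphism with its Frobenius pullback. For a constructible Weil object $c$, let $[c]$ be the usual trace function of its Verdier dual. With this convention, $!$-pullback corresponds to pullback of functions and $*$-direct image corresponds to summation over fibers. The formula for $f_\flat$ in Lemma \ref{bundle} then gives $[e_Jc]=\delta_J*[c]$.

Let $\cF\in\sZ$ be an essentially constructible Weil object. The functions $[e_J\cF]$ are compatible under averaging, so there is a unique distribution $z_\cF$ with $\delta_J*z_\cF=[e_J\cF]$ for all $J$. It is essentially compact. It is invariant because conjugation by $g\in G(F)$ preserves $\cF$ and carries $e_J$ to $e_{gJg^{-1}}$. Thus $z_\cF\in\ZZ(G)$.

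\begin{theorem}\label{trace}
Let $h\in\sA^r$ be a constructible Weil object, and put $\cF=[\sA^r](h)$. Then $z_\cF\in\ZZ^r(G)$ and $\delta_{K_\sigma}*z_\cF=[h_\sigma]$ for all $\sigma$. In the setting of \cite{BC1} or \cite{BC2}, this says that $z_\cF=[A^r](([h_\sigma])_\sigma)$.
\end{theorem}

\begin{proof}
The formula for $\delta_{K_\sigma}*z_\cF$ is Proposition \ref{eval}. For $J=G_{x,s+}$ with $s\ge r$ and $n$ large, Theorem \ref{stab} and Lemma \ref{collapse}(a) give
\[
\delta_J*z_\cF=\delta_J*\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}\sum_{g\in S_{n,\sigma}(\Fq)}\mathrm{Ad}_g[h_\sigma].
\]
Each $\mathrm{Ad}_g[h_\sigma]$ is bi-invariant under a Moy--Prasad group of level $r+$. It therefore kills the representations of depth $>r$, and so $z_\cF\in\ZZ^r(G)$. The last assertion holds because $[A^r]$ is inverse to the evaluation map.
\end{proof}

\begin{example}
Take $J=G_{x,s+}$ with $x$ the barycenter of $C$ and $s$ large. Put $d_\sigma=\dim K_\sigma/J$, and let $h_\sigma$ be the dualizing sheaf of $K_\sigma\subset LG$, shifted and twisted by $[-2d_\sigma](-d_\sigma)$. The formula for $f_\flat$ gives transitive isomorphisms $h_\tau\cong e_{K_\tau}h_\sigma$. These objects have no negative self-extensions, so no higher coherence is needed, and they define $h\in\sA^r$. If $J(\Fq)$ has volume one, then $[h_\sigma]=\delta_{K_\sigma}$. So $[\sA^r](h)$ is a sheaf whose trace is the depth-$r$ Bernstein projector.
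\end{example}

\section{A description of the depth-$r$ local Langlands category}\label{isoc}

Now $G$ is again arbitrary. Let $Y=LG$, with $(a,c)y=ay\,\Fr(c)^{-1}$. Then $LG\bs Y=\Isoc$, and we put $\Sht^r_\sigma=(K_\sigma\rtimes P_\sigma)\bs Y$. For $g\in LG$ we write $\phi=g\Fr$ for the twisted Frobenius. It acts on $LG$ by $u\mapsto g\Fr(u)g^{-1}$ and on the building by an isometry. Below, $k'$ denotes an algebraically closed extension of $k$, and $\varpi$ a uniformizer of $F$. We use two known results.
\begin{itemize}
\item[(N1)] Every element of $LG(k')$ is $\Fr$-conjugate to some $b\in LG(k)$ for which $\phi^n=\lambda(\varpi)\Fr^n$, with $n\geq1$ and $\lambda$ a $\phi$-invariant cocharacter. The group $G_b$ is the $F$-form of $M=Z_G(\lambda)$ with Frobenius $\phi$, and $G_b(F)=LG(k')^\phi$ \cite{Ko,RR,Zh2}.
\item[(N2)] Each $\Fr$-conjugacy class defines a finitely presented locally closed stratum $i_b:\Isoc_b\to\Isoc$. The closed finite unions of strata exhaust $\Isoc$. The stalk at $b$ identifies $D(\Isoc_b)$ with the derived category of smooth representations of $G_b(F)$ \cite[\S3]{Zh2}.
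\end{itemize}
A complex of representations has depth $\le r$ (resp.\ $>r$) if all irreducible subquotients of its cohomology do.

\begin{theorem}\label{depth}
An object $\cF\in D(\Isoc)$ lies in $\sZ^{>r}$ if and only if all its stalks $\cF_b$ have depth $>r$. It lies in $\sZ^r$ if and only if all its stalks have depth $\le r$.
\end{theorem}

\subsection{Minimal pairs}
A \emph{pair} $(y,g)$ consists of $g\in LG(k')$ and a point $y$ in the building of $LG(k')$. Call it \emph{minimal} if $\phi$ fixes $y$ or translates a geodesic line through $y$. Write $\cF(y,g)\in D(\mathrm{Spec}\,k')$ for the stalk of $e_{K_y}\cF$ at $g$. It is unchanged when the pair is conjugated.

For a map $f$ from an affine space $S$ over $k'$ to $LG$, put $\Gamma(f,\cF)=u_\flat f^!\cF$, where $u:S\to\mathrm{Spec}\,k'$. Thus $\cF(y,g)=\Gamma(K_yg,\cF)$. The object $\Gamma(f,\cF)$ is unchanged if $f$ is precomposed with an affine bundle, or is $\Fr$-conjugated by a map $S\to LG$.

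\begin{lemma}\label{lang}
Let $b$ be as in \emph{(N1)}. For every minimal pair $(y,b)$, the point $y$ is defined over $k$. The groups $K_y^\phi$ so obtained are exactly the Moy--Prasad subgroups of $G_b(F)$ of level $r+$. Moreover, every geometric point of $K_yb$ is $\Fr$-conjugate to $b$ under $K_y$, and
\[
H^*\cF(y,b)=H^*(\cF_b)^{K_y^\phi}.
\]
\end{lemma}

\begin{proof}
After enlarging $n$, the isometry $\phi^n$ translates an apartment in a direction proportional to $\lambda$. The union of all lines parallel to this direction is the product of the reduced building of $M$ and a Euclidean space. (If $\lambda$ is central, take the whole building.) By \cite[II.6]{BH}, minimal points exist, they lie in this product, and their projections to the first factor are exactly the $\phi$-fixed points. These fixed points form the building of $G_b(F)$. Since $K_y\cap LM=M_{y,r+}$, the first two assertions follow.

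Put $K=K_y$ and $K'=K\cap\phi^{-1}K$, and consider
\[
\kappa:K'\to K,\qquad u\mapsto u\,\phi(u)^{-1}.
\]
We show that $\kappa$ is a pro-finite \'etale torsor under $K^\phi$. For $s>r$ put $K_s=G_{y,s}$, with Iwahori decomposition $K_s^+K_s^0K_s^-$ relative to $\lambda$. The point $\phi y$ is a translate of $y$ along $\lambda$, and the translation is nonzero unless $M=G$. So $\phi K_s^0=K_s^0$, and we can choose the signs so that
\[
\phi K_s^+\subset K_{s+}^+,\qquad\phi^{-1}K_s^-\subset K_{s+}^- .
\]
Then $K'_s=K_s\cap\phi^{-1}K_s$ equals $K_s^+K_s^0\,\phi^{-1}(K_s^-)$. The map $K'_s/K'_{s+}\to K_s/K_{s+}$ induced by $\kappa$ is $(1,\,1-\phi,\,-\phi)$ on the three factors. It is surjective with finite kernel by Lang's theorem.

The group $K_s/K_{s+}$ is central in $K/K_{s+}$. By induction over the jumps $s$, the action $u\cdot a=ua\,\phi(u)^{-1}$ of $K'/K'_s$ on $K/K_s$ is therefore transitive with finite stabilizers. Its orbit map is a finite \'etale Galois cover. In the limit, $\kappa$ is a torsor as claimed. This gives the third assertion, since $\kappa(u)b=ub\,\Fr(u)^{-1}$.

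The same formula identifies $u\mapsto\kappa(u)b\in\Isoc$ with the constant map $b$. Deck transformations act through $K^\phi\subset\mathrm{Aut}(b)$. As $K'$ is an affine space, $\Hom^*(\omega_{K'},\kappa^!\cF)=H^*(\cF_b)$, where $\omega$ denotes the dualizing sheaf. This group is the colimit of the corresponding groups on the finite Galois covers of $Kb$. Its $K^\phi$-invariants are therefore $\Hom^*(\omega_{Kb},\cF)=H^*\cF(y,b)$.
\end{proof}

\begin{lemma}\label{points}
Let $S$ be an affine scheme of finite type over $k'$. If all geometric stalks of $c\in D(S)$ vanish, then $c=0$.
\end{lemma}

\begin{proof}
Suppose $c\ne0$. Replace $S$ by a minimal closed subset on which $c$ is nonzero, and let $\eta$ be a generic point. By (D3), $c=j_*j^!c$ for every open neighborhood $j$ of $\eta$. Choose a compact object $a$ with $\Hom(a,c)\neq0$. Passing to the limit over neighborhoods gives $\Hom(a_\eta,c_\eta)\ne0$. Our coefficients have characteristic zero, so this group injects into $\Hom(a_{\bar\eta},c_{\bar\eta})$, a contradiction.
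\end{proof}

\begin{proposition}\label{descent}
If $\cF(y,g)=0$ for all minimal pairs, then $\cF\in\sZ^{>r}$.
\end{proposition}

\begin{proof}
By Lemma \ref{points} it suffices to show $\cF(y,g)=0$ for all pairs. Let $m(y,g)$ be the minimum of $d(y_1,\phi y_1)$ for $y_1$ in the closed cell of $y$. Conjugate $y$ into $\bar C$ and write $g\in I\dot wI$. Then $d(y_1,\phi y_1)=d(y_1,w\Fr\,y_1)$ on $\bar C$. Hence $m$ takes only finitely many values below any bound, independently of $k'$. We argue by induction on $m=m(y,g)$.

Let $y_1$ attain the minimum. Since $K_{y_1}\subset K_y$, we have $\cF(y,g)=\Gamma(K_yg,e_{K_{y_1}}\cF)$. The integrand descends to a quotient of $K_yg$ of finite type. By Lemma \ref{points}, it suffices to show $\cF(y_1,ug)=0$ for all geometric points $u$ of $K_y$. Such a $u$ fixes $y_1$, so $d(y_1,u\phi y_1)=m$.

It therefore suffices to treat pairs $(y,g)$ with $d(y,\phi y)=m$, knowing the result for pairs whose invariant is less than $m$. If $m=0$ the pair is minimal. Otherwise, let $z$ be the midpoint of $[y,\phi y]$.

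\begin{claim}
$\cF(y,g)\cong\Gamma(K_{\phi y}\,g,\ e_{K_z}\cF)$.
\end{claim}

Choose an apartment containing $y$ and $\phi y$, and sort the roots by their sign on $\phi y-y$. This writes $K_z$ as a product $A\times B$ of affine spaces with $A\subset K_y$ and $B\subset K_{\phi y}$. The right side of the claim is $\Gamma(f,\cF)$ for
\[
f:A\times B\times K_{\phi y}\to LG,\qquad(a,c,u)\mapsto acug .
\]
Absorbing $c$ into $u$, we may drop $B$. Write $ug=g\Fr(v)$ with $v\in K_y$, and $\Fr$-conjugate by $v$. The map becomes $(a,v)\mapsto vag$. Absorbing $a$ into $v$ leaves $\Gamma(K_yg,\cF)$, which proves the claim.

By Lemma \ref{points} again, it remains to show $\cF(z,ug)=0$ for all geometric points $u$ of $K_{\phi y}$. Put $\phi'=u\phi$. Then $\phi'y=\phi y$, so
\[
d(z,\phi'z)\le d(z,\phi'y)+d(\phi'y,\phi'z)=m .
\]
If the inequality is strict, the induction hypothesis applies. If it is an equality, the segments $\phi'^n[y,\phi'y]$, $n\in\mathbb Z$, join into a local geodesic. In a CAT(0) space this is a geodesic line, so $(z,ug)$ is minimal.
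\end{proof}

\subsection{A limit description of the local Langlands category}

\begin{proposition}\label{gen}
If $V$ is a complex of smooth representations of $G_b(F)$ of depth $\le r$, then $i_{b*}V\in\sZ^r$.
\end{proposition}

\begin{proof}
The category $\sZ^r$ is closed under shifts, colimits and direct summands. By Lemma \ref{lang}, it suffices to treat the projective generators $V=\mathrm{cInd}_{K_y^\phi}^{G_b(F)}\Ql$, with $(y,b)$ minimal.

Let $O\subset LG$ be the orbit of $b$ under $K_y\rtimes P_y$. It is the preimage of a $P_y$-orbit in $K_y\bs LG$. So it defines a finitely presented locally closed embedding $j$ into $(K_y\rtimes P_y)\bs Y$. By Lemma \ref{lang}, the geometric points of $O$ form a single $\Fr$-conjugacy class under $P_y$. With $p_y:P_y\bs Y\to\Isoc$ the projection, put
\[
\mathcal G=p_{y!}\,j_*j^!\,e_{K_y}p_y^!\,i_{b*}V .
\]
This is $p_{y!}$ of a $K_y$-equivariant object, so $\mathcal G\in\sZ^r$ by adjunction.

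By base change, $\mathcal G$ restricts to zero on every stratum other than $\Isoc_b$. Hence $\mathcal G=i_{b*}\mathcal G_b$. The stalk $\mathcal G_b$ is a direct image from
\[
\{uP_y\in LG/P_y:\ u^{-1}b\,\Fr(u)\in O\}.
\]
Over every $k'$, the points of this ind-scheme are $G_b(F)/P_y^\phi$, so it is zero-dimensional. Lemma \ref{lang} now gives $\mathcal G_b=\mathrm{cInd}_{P_y^\phi}^{G_b(F)}V^{K_y^\phi}$. This surjects onto the projective module $V$. So $i_{b*}V$ is a direct summand of $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
The first assertion follows from (N1), Lemma \ref{lang} and Proposition \ref{descent}.

For the second, decompose a complex of representations of $G_b(F)$ as $V=V_{\le r}\oplus V_{>r}$. The stalks of $i_{b*}V_{>r}$ on other strata vanish, so this object lies in $\sZ^{>r}$ by the first assertion. Together with Proposition \ref{gen}, this gives $E_r\,i_{b*}V=i_{b*}V_{\le r}$.

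By (N2) and (D3), every $\cF$ is a filtered colimit of finite extensions of the objects $i_{b*}\cF_b$. The functor $E_r$ commutes with colimits. Hence the stalks of $E_r\cF$ have depth $\le r$. Moreover, $E_r\cF\to\cF$ is an isomorphism if the stalks of $\cF$ have depth $\le r$. Theorem \ref{limit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Theorems \ref{limit} and \ref{depth} give $D(\Isoc)_{\le r}=\sZ^r\simeq\lim_\sigma D(\Sht^r_\sigma)$. As noted in Section \ref{hecke}, this limit is also the colimit along the left adjoints. So, for colimit-preserving functors,
\[
\mathrm{Fun}(\sZ^r,\sZ^r)\simeq\lim_\sigma\mathrm{Fun}\bigl(D(\Sht^r_\sigma),\sZ^r\bigr).
\]
The identity functor corresponds to the family $(\Ind_\sigma)$. Taking endomorphism algebras of this object gives the second assertion.
\end{proof}

\end{document}
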